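\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Repetitions of bifurcating orbits and the moments of the\\ scattering time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of growth of all even moments of the Wigner time delay, at every energy resolution, for smoothly opened quantum maps that trap one unstable bifurcating fixed point. Let $\hbar^{-\beta}$ be the size of the orbit's contribution to the trace formula. Without smoothing, the $2k$th moment has the predicted exponent $2k\beta$ only if $2k\beta\le1$. Higher moments are dominated by repetition numbers of order $\hbar^{-\beta/(1-\beta)}$ and have the larger exponent $(2k-1)\beta/(1-\beta)$. A similar transition occurs for parameter-averaged moments. For $\beta<1/2$ we also find the limiting distribution of the time delay. The proofs rest on a trace estimate valid for all repetitions, and apply to a perturbed cat map.
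\end{abstract}

\section{Introduction}

Trace formulae express the fluctuations of a quantum spectrum through classical periodic orbits \cite{Gutz}. At a bifurcation the usual amplitude of an orbit diverges and must be replaced by a diffraction integral \cite{OH,SS1,SS2}. For a map this integral is of size $\hbar^{-\beta}$, over ranges $\hbar^{\sigma_i}$ of the unfolding parameters \cite{MS}. These exponents underlie the predictions of Berry, Keating and Schomerus for spectral moments in mixed systems \cite{BKS}, following \cite{BKP}, and related predictions for conductivity fluctuations \cite{KPS}.

In an open system, the Wigner time delay is a sum over trapped periodic orbits. Keating, Ozorio de Almeida, Prado, Sieber and Vallejos \cite{KOPSV} argued from this that a bifurcation contributes $\hbar^{-\eta}$ to the parameter-averaged $2k$th moment of the time delay, where
\begin{equation}\label{rule}
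\eta=2k\beta-\sum_i\sigma_i .
\end{equation}
At the bifurcation itself the corresponding exponent is $2k\beta$. Their argument scales the diffraction integral of a fixed repetition of the orbit. Their numerical test smooths in energy so that the first traversal dominates. The time delay itself contains all repetitions, and at a bifurcation these are not damped by any Lyapunov exponent.

The aim of this paper is to sum the repetitions, with control of the errors. We show that they add coherently up to the time
\[
n_*=\hbar^{-\beta/(1-\beta)}
\]
and are suppressed afterwards. They build peaks of height $n_*$ and width $1/n_*$ in the time delay. Low moments are insensitive to these peaks, and for them we prove the predicted exponents. High moments are governed by the peaks, and for them the prediction fails. At a saddle-node bifurcation, for example, the exponent $k/3$ is replaced by $(2k-1)/5$ when $k>3$. On averaging over the side of the bifurcation with no real orbit, $\eta=(k-2)/3$ is replaced by $(2k-5)/5$ when $k>5$.

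The energy scale $\hbar/n_*$ is known in problems that reduce to one dimension. It appears in the sharp resolvent estimates of Christianson and Wunsch \cite{CW} and Christianson and Metcalfe \cite{CM} for warped products, and in Colin de Verdi\`ere's study of singular level curves \cite{CdV}. The classical singularities of the one-dimensional time delay at degenerate stationary points are described in \cite{SSC}. We use rescaling as in these works, together with escape functions \cite{GS}. What is added here is an estimate of the traces for all times, without integrability, and the moment laws that follow from it.

Our hypotheses isolate a single bifurcation. The opening has smooth edges, as in \cite{NSZ}, and the trapped set is one unstable fixed point. We do not treat sharp edges, stable orbits, or the competition among different bifurcations considered in \cite{BKS,KOPSV}.

\section{The Wigner time delay for open quantum maps}

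Let $f_x$ be area-preserving maps of the torus, depending smoothly on $x\in\mathbb R^K$ near $0$. Let $U=U(x)$ be a unitary $N\times N$ quantization, with $\hbar=(2\pi N)^{-1}$. By this we mean a Fourier integral operator for $f_x$ whose amplitude has an expansion in powers of $\hbar$ that is smooth in $x$.

The opening is described by a smooth reflection amplitude $0\le r(q)\le1$. The internal evolution is the contraction $T=rU$. With $v=\sqrt{1-r^2}$ and $\tilde U=e^{i\ve}U$, the scattering matrix at quasi-energy $\ve$ is (cf.\ \cite{FS})
\[
S(\ve)=-r+v\tilde U(1-r\tilde U)^{-1}v .
\]
Positions at which $r=1$ decouple, and the other $M$ positions are the open channels. If $r$ is the indicator of the interior, this is the scattering matrix of \cite{KOPSV}.

A Schur complement gives $\det S=\det(\tilde U-r)/\det(1-r\tilde U)$, and the numerator equals $\det\tilde U\,\overline{\det(1-r\tilde U)}$. Suppose that $T$ has spectral radius less than one, as we shall prove in the cases treated. Then the time delay $\tau$ satisfies
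\[
MN\tau(\ve)=\frac1{2\pi i}\frac{d}{d\ve}\log\det S
=\frac N{2\pi}+\frac1\pi\Re\sum_{n\ge1}t_ne^{in\ve},\qquad t_n=\tr T^n .
\]
The fluctuating part, convolved with a Gaussian of width $\Delta\ge0$, and its moments are
\[
\rho_\Delta(\ve)=\frac1\pi\Re\sum_{n\ge1}t_ne^{in\ve-n^2\Delta^2/2},\qquad
\cM_{2k}(x,\Delta)=\frac1{2\pi}\int_0^{2\pi}\rho_\Delta^{2k}\,d\ve .
\]
This is the normalization of \cite{KOPSV} for maps. The unsmoothed time delay corresponds to $\Delta=0$.

\section{Contribution of a bifurcation to the time delay}

Our first assumption concerns the trapped set.

\medskip\noindent
(H1) The only orbit of $f_0$ that stays in the strip $\supp r$ for all positive and negative times is a fixed point $z_0$, and $r=1$ near $z_0$.
\medskip

Suppose that the eigenvalues of $df_0(z_0)$ are primitive $m$th roots of unity. Let $R$ be the rotation with these eigenvalues and $\hat R$ its quantization, with $\hat R^m=1$. We write $z=(q,p)$ and use Weyl quantization. The following normal form is of a standard kind \cite{Meyer,IS}.

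\begin{lemma}\label{nf}
After a unitary microlocal change of coordinates taking $z_0$ to the origin,
\[
U=e^{i\varphi}\hat R\,\cU(1),\qquad i\hbar\,\partial_t\cU=\Op(H+F(t))\,\cU,\quad \cU(0)=1,
\]
microlocally near the origin. Here $\varphi=\varphi(x,\hbar)$ is real. The smooth real symbol $H(z;x,\hbar)$ is $R$-invariant and vanishes at $z=0$. The real symbol $F(t)$ vanishes to infinite order at $(z,x,\hbar)=0$.
\end{lemma}

\begin{proof}
Give $q,p$ degree one, $\hbar$ degree two and each $x_i$ degree three. The bracket $(i/\hbar)[\cdot,\cdot]$ sends degrees $j,j'$ to $j+j'-2$. Terms independent of $z$ are always moved into $\varphi$. In suitable linear coordinates $df_0=R\exp X_{H_2}$, where $H_2$ is a multiple of $p^2$ for $m\le2$ and is zero otherwise.

Suppose $U=e^{i\varphi}\hat Re^{-i\hat H/\hbar}e^{-i\hat Q/\hbar}$ up to higher degree, with $H=H_2+\cdots$ invariant and $Q$ of degree $j\ge3$. Adding an invariant $H'$ of degree $j$ to $H$ subtracts $\int_0^1H'\circ\exp(tX_{H_2})\,dt$ from $Q$. This operator on $H'$ is unipotent, so the invariant part of $Q$ can be removed. Conjugation by $e^{i\hat Y/\hbar}$ changes $Q$ by $\pm(Y\circ df_0-Y)$. This operator is invertible on polynomials with zero $R$-average, so the rest of $Q$ can be removed.

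Induction and Borel's lemma leave a unitary factor whose generating function and amplitude agree with those of the identity to infinite order. Interpolating it to the identity through such factors gives $F(t)$.
\end{proof}

We cut $H$ and $F$ off outside a fixed neighbourhood of the origin. Rotating $F$ by $R$ after each unit of time gives $U^n=e^{in\varphi}\hat R^n\cU(n)$ locally.

The unstable bifurcations that we treat have the following leading terms, where $Z=q+ip$ and $w_q,w_p$ are weights:
\begin{align}
H_0&=c_1p^2-c_2q^d,\quad c_1c_2>0, &(w_q,w_p)&=(1/d,1/2),\label{cusp}\\
H_0&=c_1(\Re Z^m+c_3|Z|^m),\quad c_1\ne0,\ |c_3|<1, &(w_q,w_p)&=(1/m,1/m).\label{star}
\end{align}
In \eqref{cusp}, either $m=1$ and $d\ge3$, or $m=2$ and $d\ge4$ is even. In \eqref{star}, $m\ge3$, and $c_3=0$ if $m$ is odd. In each case $H_0$ has weight one. Put
\[
w=w_q+w_p,\qquad \beta=1-w\in(0,1).
\]
The part of $H$ of weight less than one is $\sum_i\mu_i(x,\hbar)P_i(z)$. Here $P_i$ is an invariant monomial of weight $1-\sigma_i$; in case \eqref{star} it is a power of $|Z|^2$. We assume:

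\medskip\noindent
(H2) $H(z;0,0)$ is $H_0$ plus terms of weight greater than one.

\noindent
(H3) The map $x\mapsto(\mu_i(x,0))_i$ is an immersion at $x=0$.
\medskip

There are two energy scales, one quantum and one that includes the unfolding. Each has an associated time:
\[
\delta_*=\hbar^{1/w},\quad \delta_c=\max\Big(\delta_*,\max_i|\mu_i|^{1/\sigma_i}\Big),\qquad
n_*=\frac\hbar{\delta_*}=\hbar^{-\beta/(1-\beta)},\quad n_c=\frac\hbar{\delta_c}.
\]
The \emph{window} is the set of parameters with $\delta_c\le C_0\delta_*$, for any fixed $C_0$.

The unstable bifurcations of codimension one are the four in Table~\ref{tab}. For these $K=1$, and we call the family generic if the coefficient of the monomial of lowest weight, $1-\sigma$, has non-zero derivative in $x$. Comparing weights then gives
\begin{equation}\label{codim1}
\delta_c\asymp\max(\delta_*,|x|^{1/\sigma}).
\end{equation}
So the window is essentially $|x|\le C\hbar^{\sigma/w}$, and contains $x=0$. Here and below, $\asymp$ means that the ratio is bounded above and below by positive constants.

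For $0\le\Delta\le\Delta_0$, with $\Delta_0$ fixed, define
\[
L=\max\big(1,\min(n_*,1/\Delta)\big),\qquad \Phi_\alpha(L)=\sum_{1\le n\le L}n^{\alpha-2}.
\]

\begin{theorem}\label{main}
Assume (H1)--(H3) and fix an integer $k\ge1$. For small $\hbar$, uniformly in $\Delta$ and in the window,
\[
\cM_{2k}(x,\Delta)\asymp\hbar^{-2k\beta}\,\Phi_{2k\beta}(L).
\]
In particular,
\[
\cM_{2k}(x,0)\asymp
\begin{cases}
\hbar^{-2k\beta}, & 2k\beta<1,\\
\hbar^{-1}\log(1/\hbar), & 2k\beta=1,\\
\hbar^{-(2k-1)\beta/(1-\beta)}, & 2k\beta>1.
\end{cases}
\]
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
bifurcation & $\beta$ & $\sigma$ & $n_*$ & exponent of $\cM_{2k}(0,0)$ & logarithm at\\
\hline
saddle-node ($m=1$, $d=3$) & $1/6$ & $2/3$ & $\hbar^{-1/5}$ & $\max(k/3,(2k-1)/5)$ & $k=3$\\
doubling ($m=2$, $d=4$) & $1/4$ & $1/2$ & $\hbar^{-1/3}$ & $\max(k/2,(2k-1)/3)$ & $k=2$\\
tripling ($m=3$) & $1/3$ & $1/3$ & $\hbar^{-1/2}$ & $\max(2k/3,(2k-1)/2)$ & none\\
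quadrupling ($m=4$) & $1/2$ & $1/2$ & $\hbar^{-1}$ & $2k-1$ & $k=1$\\
\hline
\end{tabular}
\caption{Exponents for the unstable bifurcations of codimension one.}\label{tab}
\end{table}

For fixed $\Delta>0$ the theorem proves the exponent $2k\beta$ for every $k$. For $\Delta=0$ and $\eta>1$, integration over the window in any of the four generic cases gives $\hbar^{-(\eta-\beta)/(1-\beta)}$. This is larger than $\hbar^{-\eta}$, and it is a lower bound for the average over any interval containing the window. So \eqref{rule} fails for the unsmoothed time delay when $\eta>1$.

For the saddle-node we can find the exact order of the average over a fixed interval. Choose the sign of $x$ so that there are no fixed points near $z_0$ for $x<0$. We call $-x_0\le x\le0$, with $x_0$ small and fixed, the \emph{ghost side}.

\begin{theorem}\label{avg}
For a generic saddle-node satisfying (H1), and with $\eta=(k-2)/3$,
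\[
\int_{-x_0}^0\cM_{2k}(x,\Delta)\,dx\asymp\hbar^{-\eta}\,\Phi_\eta(L)
\]
for small $\hbar$, uniformly in $\Delta$. At $\Delta=0$ this is of order $\hbar^{-(k-2)/3}$ for $k<5$, $\hbar^{-1}\log(1/\hbar)$ for $k=5$, and $\hbar^{-(2k-5)/5}$ for $k>5$.
\end{theorem}

The distribution of the time delay is also explicit. Let $a_\pm$ be the area of $\{0<\pm H_0<1\}$, and put
\begin{equation}\label{A}
A=\frac1{2\pi}\iint e^{-iH_0}\,dq\,dp=\frac{\Gamma(1+w)}{2\pi}\big(a_+e^{-i\pi w/2}+a_-e^{i\pi w/2}\big).
\end{equation}
The areas are finite, as shown below, and $\Re A>0$.

\begin{theorem}\label{law}
Assume (H1)--(H3) and $\beta<1/2$. As $\hbar\to0$ with $x$ in the window,
\[
\hbar^\beta\rho_0(\ve-\varphi)\longrightarrow X(\ve)=\frac1\pi\Re\Big[A\sum_{j\ge1}(jm)^{\beta-1}e^{ijm\ve}\Big]
\]
in $L^s(d\ve)$ for $2\le s<1/\beta$. For uniformly distributed $\ve$, the probability that $X>y$ is asymptotic to a positive constant times $y^{-1/\beta}$ as $y\to\infty$.
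\end{theorem}

All three theorems follow from one statement about traces.

\begin{proposition}\label{traces}
Let $x$ lie in the window, or on the ghost side of a generic saddle-node, and let $\hbar$ be small. Then $T$ has spectral radius less than one, and for every $\ell$,
\begin{equation}\label{upper}
|t_n|\le C_\ell\,\hbar^{-\beta}n^{\beta-1}(1+n/n_c)^{-\ell}\qquad\text{for all }n\ge1 .
\end{equation}
Moreover, uniformly as $\hbar\to0$ and $n/n_c\to0$,
\begin{equation}\label{asym}
t_n=e^{in\varphi}\hbar^{-\beta}n^{\beta-1}\big(A\,\mathbf 1_{m\mid n}+o(1)\big).
\end{equation}
\end{proposition}

\section{Traces for arbitrarily many repetitions}

We divide phase space into shells around the fixed point, each with its own effective Planck constant. In each shell only the Weyl calculus, Egorov's theorem and the WKB parametrix for bounded times are needed \cite{Zw}. The notation $O(h^\infty)$ means $O(h^\ell)$ for every $\ell$, uniformly in all other variables. For operators it refers to the operator norm, and $\|\cdot\|_1$ is the trace norm.

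\subsection{Scaling}

Let $D_\delta(q,p)=(\delta^{w_q}q,\delta^{w_p}p)$. Put $[z]=(q^{2d}+p^4)^{1/2}$ in case \eqref{cusp} and $[z]=|Z|^m$ in case \eqref{star}, so that $[D_\delta z]=\delta[z]$. In the variable $\zeta=D_\delta^{-1}z$, Planck's constant, the time and the Hamiltonian become
\[
h=h(\delta)=\hbar\delta^{-w}=(\delta_*/\delta)^w,\qquad s=t\delta^\beta,\qquad
H_\delta=\delta^{-1}(H+F)\circ D_\delta .
\]
By (H3), $|x|$ is bounded by a positive power of $\delta_c$. The Taylor coefficients of $F$ in $z$ are therefore $O(\delta_c^\infty)$. It follows that for $\delta_c\le\delta\le1$ the derivatives of $H_\delta$ are uniformly polynomially bounded in $\zeta$. It also follows that $H_\delta\to H_0$, with derivatives and locally uniformly, when $\delta\to0$ and $\delta/\delta_c\to\infty$.

A \emph{cutoff at scale $\delta$} is $B=\Op(b\circ D_\delta^{-1})$, with $b$ real and in a bounded subset of $C_c^\infty$. We transport it to $\mathbb C^N$ by Lemma~\ref{nf}. It satisfies $\|B\|\le C$ and $\|B\|_1\le C/h$.

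The cutoffs to shells $[z]\asymp\delta$, and to balls that are not being compared with a smaller scale, are used together as follows. Shell cutoffs belong uniformly to the Weyl--H\"ormander calculus \cite[\S18.5]{Ho} of the metric $\Omega^{-2w_q}dq^2+\Omega^{-2w_p}dp^2$, where $\Omega=[z]+\delta_c$. So does a ball cutoff at scale $\delta\asymp\delta_c$. Hence a product of two such cutoffs with disjoint supports is $O(h^\infty)$, where $h$ belongs to the larger scale.

Let $B$ be a cutoff at a small scale $\delta\ge\delta_c$, and let $s=n\delta^\beta\le s_0$, with $s_0$ small and fixed. Choose $\chi\in C_c^\infty$ equal to one near the flow-out of $\supp b$ for these times. Let $\cU_\delta(s)$ be the $h$-propagator of $H_\delta$, cut off outside a neighbourhood of $\supp\chi$. Then
\begin{equation}\label{step}
T^nB=e^{in\varphi}\hat R^n\hat\chi\,\cU_\delta(s)B+O(h^\infty).
\end{equation}
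Indeed, by Egorov's theorem $\hat\chi\,\cU_\delta B$ solves the Schr\"odinger equation for $H+F$ with an error $\delta\,O(h^\infty)$. It is microlocalized, up to $O(\hbar^\infty)$, where $r=1$ and Lemma~\ref{nf} applies. One iteration thus makes an error $\delta^\beta O(h^\infty)$. There are at most $s_0\delta^{-\beta}$ iterations, and $\|T\|\le1$, which proves \eqref{step}.

\subsection{Escape from the fixed point}

There is an $R$-invariant function $G$, smooth for $z\neq0$ and of some weight $g>0$, that increases strictly along the flow of $H_0$. Up to sign we choose it as follows.
\begin{itemize}
\item For even $d$, take $G=qp$. Then $\dot G=2c_1p^2+dc_2q^d$.
\item For odd $d$, take $G=p+\epsilon qp[z]^{-1/d}$. The derivative $\dot p=dc_2q^{d-1}$ has one sign and vanishes only at $q=0$. There the derivative of the second term has the same sign and is non-zero. By compactness of $\{[z]=1\}$, a small $\epsilon>0$ suffices.
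\item In case \eqref{star}, take $G=\Im Z^m$. Then $|\dot G|=|c_1|m^2|Z|^{2m-2}(1+c_3\cos(m\arg Z))$.
\end{itemize}
By scaling and the convergence of $H_\delta$, there are $\Lambda$ and $\delta_0$ such that along the flow of $H+F$,
\begin{equation}\label{G}
\dot G\ge c[z]^{g+\beta},\qquad |G|\le C[z]^g\qquad\text{for }\Lambda\delta_c\le[z]\le\delta_0 .
\end{equation}

On the ghost side, suppose that $\delta_c\ge C_1\delta_*$ with $C_1$ large; otherwise $x$ is in a window. The leading Hamiltonian is then $H_0+\mu q$, and $|\dot p|=3|c_2|q^2+\delta_c^{2/3}$. Replace $[z]$ by $(q^6+p^4+\delta_c^2)^{1/2}$, both in $G$ and in \eqref{G}. The same compactness argument, now in $(q,p,\delta_c)$, shows that \eqref{G} holds down to $z=0$. We call this the \emph{non-trapping case}.

Two consequences of (H1) control the motion away from $z_0$.
\begin{enumerate}
\item[(a)] Orbit segments that lie in $\supp r$ and avoid a fixed neighbourhood of $z_0$ have bounded length.
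\item[(b)] There is a neighbourhood $\mathcal N$ of $z_0$ such that every orbit segment in $\supp r$ with both ends in $\mathcal N$ stays in $\{[z]<\delta_0\}$.
\end{enumerate}
If either failed, a limit of such segments would give a second trapped orbit. We apply these facts only over bounded numbers of iterations, so the conclusions persist for small $x$.

Fix $\delta_2$ so small that $\{[z]\le C\delta_2\}\subset\mathcal N$, with $C$ large. Take a dyadic partition of unity in $[z]$, at the scales $\delta=2^j\delta_*$. Divide each shell, in the same way in the variable $\zeta$, into finitely many \emph{pieces} with small supports. For any dyadic $\delta_1\ge\Lambda'\delta_c$, where $\Lambda'\gg\Lambda$, we have
\begin{equation}\label{part}
1=B_{\rm core}+\sum_{\delta_1<\delta\le\delta_2}\ \sum_{\text{pieces}}B+B_{\rm out},
\end{equation}
with $B_{\rm core}$ a cutoff at scale $\delta_1$. In the non-trapping case we may also divide the ball of scale $\delta_c$ into pieces, and then no core is needed.

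The support of $B_{\rm out}$ contains no trapped point, and hence no periodic point of an orbit in $\supp r$. So $\tr B_{\rm out}T^n=O(\hbar^\infty)$ for all $n\ge1$. Also $B_{\rm out}=B^++B^-$, where $T^nB^+$ and $B^-T^n$ are $O(\hbar^\infty)$ for $n$ beyond a fixed bound.

Call a piece \emph{outgoing} if $G\ge0$ somewhere on its support, and \emph{incoming} otherwise.

\begin{lemma}\label{escape}
Let $B$ be a piece in \eqref{part}, at scale $\delta$. For $n\ge C\delta^{-\beta}$, we have $T^nB=O(h^\infty)$ if $B$ is outgoing, and $BT^n=O(h^\infty)$ if $B$ is incoming. For all $n\ge1$ and all $\ell$,
\begin{equation}\label{piece}
|\tr BT^n|\le C_\ell\big[h^{-1}(1+n\delta/\hbar)^{-\ell}+h^\ell\big].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Short times.} Let $s=n\delta^\beta\le s_0$, and use \eqref{step}. If $m\nmid n$, then $R^n$ moves the piece off itself and the trace is $O(h^\infty)$.

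If $m\mid n$, the WKB parametrix gives the trace, up to a phase and $O(h^\infty)$, as $(2\pi h)^{-1}\iint a\,e^{i\Psi/h}dq\,dp$. Here $\Psi$ is the generating function of the flow minus $qp$, and all its derivatives are $O(s)$. The length of $\nabla\Psi$ is the displacement under the flow. By \eqref{G} it is at least $cs$. Integration by parts gives \eqref{piece}, since $s/h=n\delta/\hbar$.

\emph{Long times.} Let $B$ be outgoing. The incoming case follows on replacing $T$ by $T^*$ and $G$ by $-G$.

A \emph{step} at scale $\delta$ consists of $n(\delta)=\lfloor s_0\delta^{-\beta}\rfloor$ iterations. It changes the scale by a bounded factor and raises $G$ by at least $4c_4\delta^g$, for some $c_4>0$. Choose the pieces so small that $G$ varies by at most $c_4\delta^g$ on a neighbourhood of any piece at this scale or at a scale reached in one step. Let $\gamma(B)$ be the minimum of $G$ on the support of $B$.

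By \eqref{step} and Egorov's theorem,
\begin{equation}\label{branch}
T^{n(\delta)}B=\sum_{B'}B'\,T^{n(\delta)}B+O(h^\infty),\qquad
\gamma(B')\ge\gamma(B)+3c_4\delta^g .
\end{equation}
The sum is over a bounded number of pieces. Iterating gives chains $B=B_0,B_1,B_2,\dots$, whose scales we denote by $\delta^{(i)}$.

Since $\gamma(B_0)\ge-c_4\delta^g$, we have $\gamma(B_1)\ge2c_4\delta^g$. Since $\gamma(B_i)\le C(\delta^{(i)})^g$, the numbers $\gamma(B_i)$ then grow geometrically. Hence
\[
\delta^{(i)}\ge c\,\vartheta^i\delta\qquad\text{for some }\vartheta>1 .
\]
For large $\Lambda'$ the chains therefore stay where \eqref{G} holds. Each chain lasts at most $\sum_in(\delta^{(i)})\le C\delta^{-\beta}$ iterations.

The number of chains of length $i$, multiplied by the norms of the accompanying factors, is at most $C_2^i$, with $C_2$ independent of $\ell$. The accumulated error is thus bounded by
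\begin{equation}\label{errsum}
C_\ell\sum_iC_2^i(\vartheta^{-iw}h)^\ell=O(h^\ell)\qquad\text{for large }\ell .
\end{equation}

Stop a chain when it reaches the scale $\delta_2$. This takes $O(\log(1/\hbar))$ steps, so the total weight of the chains is polynomial in $1/\hbar$. On the last piece $G\ge c\delta_2^g$. By \eqref{G}, its orbits leave $\{[z]<\delta_0\}$ in bounded time. By (b) they cannot return to $\mathcal N$ within $\supp r$, and by (a) they leave $\supp r$ in bounded time. The last piece is therefore annihilated, up to $O(\hbar^\infty)$, by a fixed power of $T$. This proves the first assertion.

Finally, let $\tilde B$ be a slightly larger cutoff than $B$, and let $n\ge n(\delta)$. In the expansion of $T^nB$, each term begins with $T^{n'}B_i$, where $i\ge1$ and either $n'<n(\delta^{(i)})$ or $B_i$ is the last piece of its chain.

In the first case the term is microlocalized where $G\ge\gamma(B_i)$. By \eqref{branch}, $\gamma(B_i)$ exceeds the maximum of $G$ on the support of $\tilde B$ by at least $c(\delta^{(i)})^g$. Thus $\tilde BT^{n'}B_i=O(h(\delta^{(i)})^\infty)$. In the second case the same holds by \eqref{G} and (b).

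Summing as in \eqref{errsum} gives $\tilde BT^nB=O(h^\infty)$. Now $B=B\tilde B+O(h^\infty)$ in trace norm, and $\|\tilde B\|_1\le C/h$. Hence $\tr BT^n=O(h^\infty)$, which completes \eqref{piece}.
\end{proof}

The last remark of the proof also turns the first assertion of the lemma into a bound in trace norm. Insert \eqref{part} between two factors $T^{n_1}$, where $n_1=\lceil C\delta_c^{-\beta}\rceil$. Summing over pieces gives
\begin{equation}\label{core}
\big\|T^{2n_1}-T^{n_1}B_{\rm core}T^{n_1}\big\|_1\le C_\ell\,h(\delta_1)^\ell .
\end{equation}
In the non-trapping case the core is absent, and $\|T^{2n_1}\|_1\le C_\ell h(\delta_c)^\ell$.

\subsection{Absence of longer-lived states}

In the window $n_1\asymp\delta_*^{-\beta}=n_*$, and the core has bounded trace norm. It remains to show that no state survives in the core for much longer than $n_*$.

\begin{lemma}\label{gap}
For small $\hbar$ and $x$ in the window, every eigenvalue of $T$ satisfies $|\lambda|\le e^{-c/n_*}$.
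\end{lemma}

\begin{proof}
Otherwise there are, along a sequence $\hbar\to0$, unit vectors with $Tu=\lambda u$ and $|\lambda|^{n_1}\to1$. View the part of $u$ near $z_0$ at the scale $\delta_*$, where $h=1$ and each piece is a fixed operator on $L^2(\mathbb R)$. After passing to a subsequence, this part converges weakly to some $\psi$. We may also assume that
\[
H_{\delta_*}\to H_\infty=H_0+\sum_iy_iP_i ,\qquad y_i\in\mathbb R .
\]

\emph{The limit is non-zero.} Take $\delta_1/\delta_*$ large and fixed. Then \eqref{core} gives $\|B_{\rm core}u\|\ge1/3$ for small $\hbar$. Since $B_{\rm core}$ is a fixed compact operator, $\psi\ne0$.

\emph{The limit is a Schwartz function.} For an incoming piece,
\[
|\lambda|^{n_1}\|Bu\|=\|BT^{n_1}u\|=O(h^\infty).
\]
For an outgoing piece, use $\|u-T^{*n_1}T^{n_1}u\|^2\le1-|\lambda|^{2n_1}$. It gives $\|Bu\|\le\|T^{n_1}B\|+o(1)$. Hence $\|B\psi\|=O(2^{-j\ell})$ for every $\ell$ and every piece at scale $2^j\delta_*$. This is equivalent to $\psi$ being Schwartz.

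\emph{The limit is an eigenfunction.} At this scale one iteration lasts a time $1/n_*$. For a Schwartz function $\xi$, Duhamel's formula gives
\[
e^{im\varphi}T^{*m}\xi=\xi+\frac{im}{n_*}\big(\hat H_\infty\xi+o(1)\big).
\]
Pair this with $u$. Taking first a $\xi$ not orthogonal to $\psi$, we see that $n_*(\lambda^me^{-im\varphi}-1)$ converges, to $-imE$ say. Taking general $\xi$, we get $\hat H_\infty\psi=E\psi$. The number $E$ is real, because $\hat H_\infty$ is symmetric on Schwartz functions.

We now show that no such eigenfunction exists.

In case \eqref{cusp}, a polynomial gauge transformation removes the terms $pq^j$, all of which have $j<d/2$. The equation becomes $\psi''=-W\psi$, where $W$ is a real polynomial with leading term $(c_2/c_1)q^d$. For large positive $q$, the quantity $|\psi'|^2+W|\psi|^2$ is non-negative and has derivative $W'|\psi|^2\ge0$. It tends to zero, so $\psi=0$.

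In case \eqref{star}, expand $\psi$ in the oscillator basis. The terms $|Z|^{2j}$ are diagonal, and $\Re Z^m$ shifts the index by $\pm m$. For $l\ge m$ the coefficients obey
\[
\psi_{l+m}+2\nu_l\psi_l+\nu_l'\psi_{l-m}=0,
\]
with real coefficients satisfying
\[
0<\nu_l'=1+O(1/l),\qquad \nu_l\to c_3,\qquad \nu_l-\nu_{l-m}=O(1/l).
\]
Since $|c_3|<1$, the form
\[
Q_l=|\psi_l|^2+|\psi_{l+m}|^2+2\nu_l\Re(\psi_l\overline{\psi_{l+m}})
\]
is uniformly positive definite for large $l$. The recurrence gives
\[
Q_l=|\nu_l'\psi_{l-m}|^2+|\psi_l|^2+2\nu_l\nu_l'\Re(\psi_{l-m}\overline{\psi_l})\ge(1-C/l)\,Q_{l-m}.
\]
So in each residue class modulo $m$, either $Q_l\ge cl^{-C}$ for large $l$, or $Q_l$ vanishes for large $l$. The first is impossible for a Schwartz function. The second, with the recurrence run backwards, gives $\psi=0$. This contradiction proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{traces}}

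Summing \eqref{piece} over the shells with $\delta>\delta_1\ge\hbar/n$ gives
\begin{equation}\label{shells}
|t_n-\tr B_{\rm core}T^n|\le C_\ell\Big[\hbar^{-\beta}n^{\beta-1}(n\delta_1/\hbar)^{-\ell}+h(\delta_1)^\ell\Big].
\end{equation}
We have used $h(\hbar/n)^{-1}=\hbar^{-\beta}n^{\beta-1}=(n_*/n)^w$.

\emph{The upper bound for $n\le Cn_c$.} Take $\delta_1$ to be a large fixed multiple of $\hbar/n$. Then \eqref{shells} and $\|B_{\rm core}\|_1\le C/h(\delta_1)$ give \eqref{upper}.

\emph{Larger $n$ in the window.} Weyl's inequality and \eqref{core} give
\[
\sum_j|\lambda_j|^{2n_1}\le\|T^{2n_1}\|_1\le C .
\]
By Lemma~\ref{gap}, $|t_n|\le Ce^{-cn/n_*}$ for $n\ge2n_1$. This proves \eqref{upper}, since $n_c\asymp n_*\asymp n_1$.

\emph{Larger $n$ in the non-trapping case.} Put $h_c=h(\delta_c)$. Then $h_c\le1$ and
\[
\hbar^{-\beta}n^{\beta-1}=h_c^{-1}(n_c/n)^w,\qquad n_1\asymp n_c/h_c .
\]
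For $n_c\le n\le2n_1$, summing \eqref{piece} over all pieces gives
\[
|t_n|\le C_\ell\big[h_c^{-1}(n/n_c)^{-\ell}+h_c^\ell\big].
\]
This implies \eqref{upper}, because $h_c\le Cn_c/n$ in this range.

If $C_1$ is large, then $\|T^{2n_1}\|_1\le\min(1/2,C_\ell h_c^\ell)$. So the spectral radius is less than one, and for $n\ge2n_1$,
\[
|t_n|\le C_\ell h_c^\ell\,2^{-n/(2n_1)}\le C_\ell'(n/n_c)^{-\ell}.
\]
This proves \eqref{upper} in all cases.

\emph{The asymptotic formula.} Write $\delta_1=Y\hbar/n$, where $Y$ is large and varies in a fixed interval $[Y_0,2Y_0]$. As $\hbar\to0$ and $n/n_c\to0$, we have $\delta_1\to0$ and $\delta_1/\delta_c\to\infty$. Hence $h=h(\delta_1)\to0$ and $H_{\delta_1}\to H_0$.

The scaled time is $s=Yh$. So \eqref{step} applies to the core, and in operator norm
\[
\hat\chi\,\cU_{\delta_1}(s)B_{\rm core}=\Op_h(e^{-iYH_0}b)+o(1),
\]
where $b$ is the symbol of the core, a function of $[\zeta]$. Multiplying on the right by a larger cutoff shows that the error in the trace is $o(1/h)$.

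If $m\nmid n$, the rotation $R^n$ has one non-degenerate fixed point, and the trace is $o(1/h)$ by stationary phase. If $m\mid n$, the trace is
\[
\frac{e^{in\varphi}}{2\pi h}\Big[\iint b\,e^{-iYH_0}d\zeta+o(1)\Big]
=e^{in\varphi}\hbar^{-\beta}n^{\beta-1}\Big[\frac1{2\pi}\iint b(D_Y^{-1}z)e^{-iH_0}dz+o(1)\Big].
\]

To let $Y_0\to\infty$, use $\varrho=[z]$ and an angle $\omega$ on $\{[z]=1\}$. Then $H_0=\varrho\,e(\omega)$ and $dz=\varrho^{w-1}d\varrho\,d\omega$ for a suitable smooth measure $d\omega$. The radial integral is bounded by $C|e(\omega)|^{-w}$ and tends to
\[
\Gamma(w)\,|e(\omega)|^{-w}\exp\big(-\tfrac{i\pi w}{2}\operatorname{sgn}e(\omega)\big).
\]
The zeros of $e$ are simple and $w<1$, so $|e|^{-w}$ is integrable. This shows that $a_\pm<\infty$, and dominated convergence gives \eqref{A}.

Relative to $\hbar^{-\beta}n^{\beta-1}$, the error \eqref{shells} is $O(1/Y_0)+o(1)$. Letting $Y_0\to\infty$ proves \eqref{asym}. \qed

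\section{Moments of the time delay}

We use the inequality of Hardy and Littlewood \cite[Ch.~XII, \S3]{Zy}: for $s\ge2$,
\begin{equation}\label{HL}
\Big\|\sum_{n\ge1}c_ne^{in\ve}\Big\|_{L^s}^s\le C_s\sum_{n\ge1}n^{s-2}|c_n|^s .
\end{equation}
Together with \eqref{upper}, it gives
\begin{equation}\label{Mup}
\cM_{2k}(x,\Delta)\le C_\ell\,\hbar^{-2k\beta}\sum_{n\ge1}n^{2k\beta-2}(1+n/n_c)^{-\ell}e^{-kn^2\Delta^2}.
\end{equation}

For a lower bound, \eqref{asym} supplies $\theta>0$ such that, for small $\hbar$,
\[
\Re\big(\bar Ae^{-in\varphi}t_n\big)\ge\tfrac12|A|^2\hbar^{-\beta}n^{\beta-1}\qquad\text{if }m\mid n\text{ and }n\le\theta n_c .
\]
We claim that for integers $1\le J\le\min(L,\theta n_c/m)$,
\begin{equation}\label{Mlow}
\cM_{2k}(x,\Delta)\ge c\,\hbar^{-2k\beta}\Phi_{2k\beta}(J).
\end{equation}

To see this, integrate $\rho_\Delta$ against
\[
K_J(\ve)=\sum_{j\le J}j^{-\alpha}e^{-ijm(\ve+\varphi)},\qquad 0\le\alpha<1 .
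\]
Since $J\Delta$ is bounded, the integral has modulus at least $c\hbar^{-\beta}\sum_{j\le J}j^{\beta-1-\alpha}$. Summation by parts gives $|K_J|\le C\min(J,1/y)^{1-\alpha}$, where $y$ is the distance from $m(\ve+\varphi)$ to $2\pi\mathbb Z$. Apply H\"older's inequality with exponents $2k$ and $s'=2k/(2k-1)$.
\begin{itemize}
\item If $2k\beta<1$, then $\Phi_{2k\beta}$ is bounded and the case $J=1$ suffices.
\item If $2k\beta=1$, take $\alpha=\beta$. The sum and $\|K_J\|_{s'}^{s'}$ are respectively at least and at most of order $\log(1+J)$.
\item If $2k\beta>1$, take $\alpha=0$. The sum is of order $J^\beta$, and $\|K_J\|_{s'}\le CJ^{1/(2k)}$.
\end{itemize}
Each case gives \eqref{Mlow}.

\begin{proof}[Proof of Theorem~\ref{main}]
In the window $n_c\asymp n_*$. The sum in \eqref{Mup} is therefore $O(\Phi_{2k\beta}(L))$, and \eqref{Mlow} applies with $J\asymp L$. For $\Delta=0$ and $2k\beta>1$, use $\hbar^{-2k\beta}n_*^{2k\beta-1}=n_*^{2k-1}$.
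\end{proof}

\begin{proof}[Proof of Theorem~\ref{avg}]
By \eqref{codim1}, $n_c\asymp\min(n_*,\hbar|x|^{-1/\sigma})$ with $\sigma=2/3$. So for large $\ell$,
\[
\int_{-x_0}^0(1+n/n_c)^{-2\ell}dx\le C(\hbar/n)^\sigma(1+n/n_*)^{-\ell}.
\]
Integrating \eqref{Mup} gives the upper bound, with $\eta=2k\beta-\sigma$.

For the lower bound, take the largest admissible $J$ in \eqref{Mlow}, and interchange the integral over $x$ with the sum defining $\Phi_{2k\beta}(J)$. Each $n\le\min(L,cn_*)$ occurs on a set of $x$ of measure at least $c(\hbar/n)^\sigma$. The integral is thus at least $c\hbar^{-\eta}\Phi_\eta(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{law}]
For each fixed $n$, \eqref{asym} gives
\[
\hbar^\beta e^{-in\varphi}t_n\to An^{\beta-1}\mathbf 1_{m\mid n}.
\]
Apply \eqref{HL} to the difference. By \eqref{upper}, the terms on the right are dominated by $Cn^{s\beta-2}$, which is summable. This proves convergence in $L^s$.

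The function $X$ has period $2\pi/m$ and is smooth away from the multiples of this period. Near zero,
\[
\sum_{j\ge1}j^{\beta-1}e^{ijy}=\Gamma(\beta)(-iy)^{-\beta}+O(1).
\]
With \eqref{A} and the reflection formula for $\Gamma$, this gives
\[
X(\ve)=\frac{w\,a_\pm}{2\pi m}\,|\ve|^{-\beta}+O(1)\qquad(\ve\to0^\pm).
\]
The tail estimate follows.
\end{proof}

\section{The perturbed cat map}

The family used in \cite{BKP,KOPSV} is
\[
\begin{pmatrix}q'\\p'\end{pmatrix}=
\begin{pmatrix}2&1\\3&2\end{pmatrix}\begin{pmatrix}q\\p\end{pmatrix}
+\frac{\kappa}{2\pi}\cos(2\pi q)\begin{pmatrix}1\\2\end{pmatrix}\pmod 1 .
\]
Its standard quantization is a Fourier integral operator of the kind assumed above. Eliminating $p$ gives
\[
q_{j+1}-2q_j+q_{j-1}=\Xi(q_j)\pmod 1,\qquad \Xi(q)=2q+\frac\kappa{2\pi}\cos2\pi q .
\]
The equations $\Xi=\Xi'=0$ have a solution $q_0\in(1/4,1/2)$, $\kappa=\kappa_{\rm bif}$. It is determined by $\tan2\pi q_0=-1/(2\pi q_0)$ and $\kappa_{\rm bif}\sin2\pi q_0=2$. This is the bifurcation studied in \cite{KOPSV}, where the values $q_0=0.4453$ and $\kappa_{\rm bif}=5.94338$ are given.

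At this point $\Xi''>0$ and $\partial_\kappa\Xi<0$. So it is a generic saddle-node with parameter $x=\kappa-\kappa_{\rm bif}$, whose ghost side is $\kappa\le\kappa_{\rm bif}$. In local coordinates,
\[
H_0=\tfrac12p^2-\tfrac16\Xi''(q_0)\,q^3 .
\]

Let $r$ equal one near $q_0$ and be supported in a short interval around it. At $\kappa_{\rm bif}$ we have $\Xi\ge0$ on this interval. A trapped orbit is then a bounded convex sequence $(q_j)_{j\in\mathbb Z}$, so it is constant and equal to $q_0$. Thus (H1) holds, and all three theorems apply.

In particular, the growth $N^{1/3}$ of the second moment, found in \cite{KOPSV} with smoothing, persists without it. The repetitions change only the constant:
\[
\cM_2(0,0)\sim\frac{|A|^2}{2\pi^2}\,\hbar^{-1/3}\sum_{n\ge1}n^{-5/3}.
\]
The fourth moment grows like $N^{2/3}$ and the sixth like $N\log N$. The eighth grows like $N^{7/5}$, whereas a fixed repetition predicts $N^{4/3}$. The limiting distribution has a tail $y^{-6}$, so the transition occurs at the first moment that diverges in the limit.

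\begin{thebibliography}{99}
\bibitem{Gutz} M.~C.~Gutzwiller, \emph{Chaos in Classical and Quantum Mechanics} (Springer, 1990).
\bibitem{OH} A.~M.~Ozorio de Almeida and J.~H.~Hannay, J. Phys. A \textbf{20} (1987), 5873.
\bibitem{SS1} H.~Schomerus and M.~Sieber, J. Phys. A \textbf{30} (1997), 4537.
\bibitem{SS2} M.~Sieber and H.~Schomerus, J. Phys. A \textbf{31} (1998), 165.
\bibitem{MS} C.~Manderfeld and H.~Schomerus, \emph{Semiclassical singularities from bifurcating orbits}, arXiv:chao-dyn/9911024.
\bibitem{BKS} M.~V.~Berry, J.~P.~Keating and H.~Schomerus, Proc. R. Soc. Lond. A \textbf{456} (2000), 1659.
\bibitem{BKP} M.~V.~Berry, J.~P.~Keating and S.~D.~Prado, J. Phys. A \textbf{31} (1998), L245.
\bibitem{KPS} J.~P.~Keating, S.~D.~Prado and M.~Sieber, \emph{Universal quantum signature of mixed dynamics in antidot lattices}, arXiv:cond-mat/0509219.
\bibitem{KOPSV} J.~P.~Keating, A.~M.~Ozorio de Almeida, S.~D.~Prado, M.~Sieber and R.~Vallejos, \emph{Periodic orbit bifurcations and scattering time delay fluctuations}, arXiv:nlin/0701025.
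\bibitem{CW} H.~Christianson and J.~Wunsch, \emph{Local smoothing for the Schr\"odinger equation with a prescribed loss}, arXiv:1103.3908.
\bibitem{CM} H.~Christianson and J.~Metcalfe, \emph{Sharp local smoothing for manifolds with smooth inflection transmission}, arXiv:1303.3309.
\bibitem{CdV} Y.~Colin de Verdi\`ere, Duke Math. J. \textbf{116} (2003), 263.
\bibitem{SSC} P.~Str\'ansk\'y, M.~\v Sindelka and P.~Cejnar, \emph{Continuum analogues of excited-state quantum phase transitions}, arXiv:2103.02495.
\bibitem{GS} C.~G\'erard and J.~Sj\"ostrand, Commun. Math. Phys. \textbf{108} (1987), 391.
\bibitem{NSZ} S.~Nonnenmacher, J.~Sj\"ostrand and M.~Zworski, Commun. Math. Phys. \textbf{304} (2011), 1.
\bibitem{FS} Y.~V.~Fyodorov and H.-J.~Sommers, JETP Lett. \textbf{72} (2000), 422.
\bibitem{Meyer} K.~R.~Meyer, Trans. Amer. Math. Soc. \textbf{149} (1970), 95.
\bibitem{IS} A.~Iantchenko and J.~Sj\"ostrand, \emph{Birkhoff normal forms for Fourier integral operators II}, arXiv:math/0111134.
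\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, 2012).
\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III} (Springer, 1985).
\bibitem{Zy} A.~Zygmund, \emph{Trigonometric Series}, Vol.~II, 2nd ed. (Cambridge University Press, 1959).
\end{thebibliography}

\end{document}
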